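# Exponential stabilization of monitored quantum systems: a necessary and sufficient condition, and controllers that need no filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which pure states of a finite-dimensional, diffusively monitored quantum system can be stabilized exponentially by bounded feedback. The measurement operators, dissipation, efficiencies and control Hamiltonians are arbitrary. The criterion consists of linear algebra and one linear matrix inequality. If it fails, no controller makes the error almost surely integrable in time. If it holds, the quantum filter is unnecessary: a controller with one scalar register stabilizes exponentially. There is also a controller that works without knowing the operators or the dimension. When only one control value keeps the target at rest, we find the best almost sure rate over all controllers, and our controllers attain it.

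## 1. Introduction

Let $H_0,\dots,H_m$ be Hermitian and $L_1,\dots,L_n$ arbitrary $d\times d$ matrices, with $d\ge2$. Put

$$H(u)=H_0+\sum_ju_jH_j,\qquad K(u)=-iH(u)-\tfrac12\sum_kL_k^*L_k,$$

$$\mathcal L_u\rho=K(u)\rho+\rho K(u)^*+\sum_kL_k\rho L_k^*,\qquad \mathcal G_k\rho=L_k\rho+\rho L_k^* .$$

The first $p$ channels are monitored and produce the record $y$. The conditional state solves

$$d\rho_t=\mathcal L_{u_t}\rho_t\,dt+\sum_{k\le p}(\mathcal G_k\rho_t-h^k_t\rho_t)\,dW^k_t,\qquad dy^k_t=h_t^k\,dt+dW^k_t, \tag{1}$$

where $h_t^k=\operatorname{tr}\mathcal G_k\rho_t$. A channel $L$ with efficiency $\eta$ is represented by a monitored channel $\sqrt\eta L$ and an unmonitored channel $\sqrt{1-\eta}\,L$. The problem is to choose $u$ causally from $y$ so that $\rho_t$ converges to a prescribed target.

### Previous results

Mirrahimi and van Handel [1] proved global stabilization, without a rate, for angular momentum eigenstates and two Bell states. They expected their methods to extend widely, and named the real-time cost of the filter as an obstacle. A recent survey is [2]. The strongest results I know of are the following.

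* **Non-demolition (QND) models.** Exponential stabilization was proved under sufficient conditions by Liang, Amini and Mason [3] and by Cardona, Sarlette and Rouchon [4]. Liang and Amini [5] and Liang and Dong [6] obtained robust versions using reduced filters, which have one variable per measurement sector.
* **General channels.** Ticozzi, Nishio and Altafini [7] gave criteria for stabilizability in probability when the Hamiltonian can be engineered. Benoist, Pellegrini and Ticozzi [8] proved exponential convergence for targets that are attractive without feedback.
* **Feedback without a filter.** Franceschetti and Ticozzi [9] proposed such a law for extremal eigenspaces of a QND observable and supported it numerically. They leave its convergence proof, rates, non-extremal targets and non-Hermitian channels for future work.
* **Limits on rates.** Bounds on moments of the impurity of a qubit, valid for all protocols, appear in [10].

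To my knowledge, three things here are new: a necessary and sufficient condition for (1) with prescribed control Hamiltonians (Theorem 1), filter-free and model-free stabilization whenever that condition holds (Theorem 2), and the optimal almost sure rate (Theorem 3).

The alternation between disturbing the system and letting it converge comes from [1]. I also borrow the ideas of universal inputs [11], sequential tests [12], and dense search in adaptive control [13]. Lemma 6 is in the spirit of results on the selection of invariant sectors [14].

## 2. Setting and results

### The probability model

We use the standard linear construction of (1); see [15] and [1, §3]. On canonical path space, let $\xi$ be an $n$-dimensional Brownian motion under $\mathbb P^0$, and let $y=(\xi^1,\dots,\xi^p)$. Let $\mathcal F_t$ be generated by $y$ up to time $t$ and an independent random seed.

A **controller** is any bounded $(\mathcal F_t)$-progressive process $u$ in $\mathbb R^m$. Given one, define

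$$dX_{s,t}=K(u_t)X_{s,t}\,dt+\sum_kL_kX_{s,t}\,d\xi^k_t,\quad X_{s,s}=I,\qquad \Phi_{s,t}\rho=\mathbb E^0[X_{s,t}\rho X_{s,t}^*\mid\mathcal F_t].$$

We omit $s$ when $s=0$. The matrix $X_{s,t}$ is invertible, $\|X_{s,t}x\|^2$ is a martingale for each vector $x$, and

$$d\Phi_{s,t}=\mathcal L_{u_t}\Phi_{s,t}\,dt+\sum_{k\le p}\mathcal G_k\Phi_{s,t}\,dy_t^k .$$

For an initial state (density matrix) $\rho$, the physical law $\mathbb P_\rho$ has density $\operatorname{tr}\Phi_t\rho$ on $\mathcal F_t$. Under this law, $\rho_t=\Phi_t\rho/\operatorname{tr}\Phi_t\rho$ solves (1). If $\rho>0$, then $\rho_t>0$ for all $t$. For bounded $\mathcal F_t$-measurable $Z$ and any matrix $B$,

$$\mathbb E_\rho[Z\operatorname{tr}(B\rho_t)\mid\mathcal F_s]=\mathbb E^0[Z\operatorname{tr}(B\,\Phi_{s,t}\rho_s)\mid\mathcal F_s]. \tag{2}$$

### The three conditions

Let $P$ be the projector onto a nonzero proper target subspace $S$. Put $Q=I-P$, $q(\rho)=\operatorname{tr}Q\rho$ and $q_t=q(\rho_t)$. If $P$ has rank one, then $q(\rho)\le\|\rho-P\|_1\le2\sqrt{q(\rho)}$.

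**(E) Equilibrium.** There are scalars $\ell_k$ with $L_kP=\ell_kP$, and the affine space $U_*=\{u:K(u)S\subset S\}$ is nonempty.

For rank one, this is the known condition for a pure steady state [16]. When it holds, we make the replacements

$$L_k\to L_k-\ell_k,\qquad H_0\to H_0+\tfrac i2\sum_k(\bar\ell_kL_k-\ell_kL_k^*),\qquad y^k_t\to y_t^k-2t\operatorname{Re}\ell_k .$$

They leave the state equation unchanged and change $K(u)$ by a linear combination of $I$ and the $L_k$. **We assume this normalization whenever (E) holds.** Then

$$L_kP=0,\qquad U_*=\{u:[H(u),P]=0\}.$$

Controls with values in $U_*$ are called **holding controls**.

**(R) No trap.** No nonzero subspace of $S^\perp$ is invariant under all $L_k$ and all $K(u)$, $u\in\mathbb R^m$.

For the last condition, assume (E). Let $\mathcal O$ be the smallest real space of Hermitian matrices that

* contains $P$ and $L_k+L_k^*$ for $k\le p$, and
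* is invariant under $\mathcal G_k^*$ for $k\le p$ and under $\mathcal L_a^*$ for $a\in U_*$.

Call a state in $\mathcal O^\perp$ a **twin**. Under any holding controller, $\Phi_{s,t}$ preserves $\mathcal O^\perp$. A twin $\sigma$ therefore satisfies

$$\operatorname{tr}\Phi_{s,t}\sigma=1,\qquad \operatorname{tr}P\Phi_{s,t}\sigma=0. \tag{3}$$

Thus a twin stays orthogonal to the target while producing exactly the target's measurement statistics.

**(D) No twin.** There is no twin. Equivalently, by convex separation, $\mathcal O$ contains a positive definite matrix.

The conditions do not depend on the values of the nonzero efficiencies.

### Main theorems

**Theorem 1 (criterion).** *Let $P$ have rank one. The following are equivalent.*

*(a) For some controller and some initial state $\rho_0>0$, $\int_0^\infty\|\rho_t-P\|_1\,dt<\infty$ almost surely.*

*(b) Conditions (E), (R) and (D) hold.*

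*(c) There are a controller and $C,\kappa>0$ such that $\mathbb E_\rho\|\rho_t-P\|_1\le Ce^{-\kappa t}$ for all $\rho$ and $t$.*

*If (E) fails, or if there is a twin, the integral in (a) is almost surely infinite for every controller and every $\rho_0>0$.*

The integrability threshold is sharp. Section 8 gives a system with a twin in which the error is $O(1/t)$.

**Theorem 2 (controllers).** *Let $S$ have any dimension, and assume (E), (R) and (D). Let $U$ be any open ball, however small, centred at a point $u_*\in U_*$. The following controllers exist, with values in $U$.*

*(A) **One register.** The controller switches between two fixed waveforms and carries one real number from each measurement window to the next. It gives $\sup_\rho\mathbb E_\rho q_t\le Ce^{-\kappa t}$, and $q_t\to0$ exponentially almost surely.*

*(B) **No model.** The controller depends only on $U$, $U_*$ and the target signal levels $(2\operatorname{Re}\ell_k)_{k\le p}$. It gives almost sure exponential convergence $q_t\to0$, from every initial state, for every system of any dimension that has these data and satisfies (E), (R) and (D).*

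*(C) **Smooth state feedback.** The law $u(t,\rho)$ is smooth in $\rho$, and periodic and piecewise constant in $t$. For some $C,\kappa,\alpha>0$,*

$$\mathbb P_\rho\Big(\sup_{t\ge0}e^{\kappa t}q_t\ge\varepsilon\Big)\le C\,\big(q(\rho)/\varepsilon\big)^\alpha\qquad\text{for all }\rho\text{ and }\varepsilon>0 .$$

Part (C) includes global stability in the sense of [1]. Controllers (A) and (B) do not know the state, so they may disturb a system that starts at the target. Almost surely they do so only finitely often.

**Theorem 3 (optimal rate).** *Let $P$ have rank one, and assume (E) with $U_*=\{u_*\}$. For the constant control $u_*$, define the deterministic number*

$$\lambda_*=-\lim_{j\to\infty}\frac1j\log\operatorname{tr}\big(Q\,\Phi_j^{u_*}(Q)\big)\qquad(\mathbb P^0\text{-a.s.}).$$

*For every controller and every $\rho_0>0$,*

$$\limsup_{t\to\infty}\frac1t\log q_t\ge-\lambda_*\qquad\mathbb P_{\rho_0}\text{-a.s.}$$

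*If (R) and (D) hold, all three controllers of Theorem 2 attain equality.*

The hypothesis on $U_*$ covers every single-input system satisfying (E) with $[H_1,P]\ne0$.

## 3. Recognizing the target with one statistic

Sections 3–5 assume the hypotheses of Theorem 2. A **waveform** is a deterministic piecewise constant function from a finite interval into $U$. We write $aa'$ for $a$ followed by $a'$.

Under a holding control, three facts follow from the normalization.

* The process $q_t$ is a supermartingale, since $\mathcal L_a^*Q=-\sum_kL_k^*PL_k\le0$.
* The block $Q(\Phi_t\rho)Q$ depends only on $Q\rho Q$, since $X_tS\subset S$.
* If $\rho$ is supported in $S$, then $\mathbb P_\rho=\mathbb P^0$ on $\mathcal F_\infty$.

**Lemma 4.** *Under a deterministic holding control, every function $Z$ of the record with $0\le Z\le M$ satisfies*

$$\sqrt{\mathbb E_\rho Z}\le\sqrt{\mathbb E^0Z}+\sqrt{Mq(\rho)}.$$

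*In particular, $\mathbb P_\rho(B)\le q(\rho)+3\sqrt{\mathbb P^0(B)}$ for every event $B\in\mathcal F_\infty$.*

*Proof.* The expectation is affine in $\rho$. It therefore equals $\operatorname{tr}E\rho$ for a matrix $0\le E\le MI$, and $PEP=(\mathbb E^0Z)P$. Apply the triangle inequality to the Hilbert–Schmidt norm of $E^{1/2}(P+Q)\rho^{1/2}$. ∎

**Lemma 5 (the score).** *There are a holding waveform $a$ of integer length $T\ge 1$, a bounded function $f$ of the record on $[0,T]$, and $r\in(0,1)$ such that*

$$\mathbb E^0e^{-f}\le r,\qquad\mathbb E_\rho[e^fq_T]\le r\,q(\rho)\quad\text{for all }\rho. \tag{4}$$

*Proof. Step 1: choosing the waveform.* For a holding waveform $a$ of length $T$, let $\mathcal N(a)$ be the space of Hermitian matrices $Y$ such that, almost surely,

$$\operatorname{tr}P\Phi_tY=0,\qquad\operatorname{tr}\mathcal G_k\Phi_tY=0\qquad(t\le T,\ k\le p).$$

Put $\mathcal N=\bigcap_a\mathcal N(a)$. By independence of increments,

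$$Y\in\mathcal N(aa'),\ Z\in L^2(\mathcal F_T)\quad\Longrightarrow\quad\mathbb E^0[Z\,\Phi_TY]\in\mathcal N(a'). \tag{5}$$

Take $a$ constant and $Z=\exp(v\cdot y_T-|v|^2T/2)$ with $v\in\mathbb R^p$. Then (5) shows that $\exp\big(T(\mathcal L_a+\sum_kv_k\mathcal G_k)\big)$ preserves $\mathcal N$. Hence $\mathcal N$ is invariant under the $\mathcal G_k$, $k\le p$, and under $\mathcal L_a$ for $a\in U\cap U_*$. Since $\mathcal L_a$ is affine in $a$, the invariance extends to all $a\in U_*$. Thus $\mathcal N\subset\mathcal O^\perp$, and by (D), **$\mathcal N$ contains no state**.

Choose $a$ minimizing $\dim\mathcal N(a)$, and extend it to integer length $T$. Then $\mathcal N(aa')=\mathcal N(a)$ for every holding waveform $a'$. By (5), the invertible map $\mathbb E^0\Phi_T$ sends $\mathcal N(a)$ into $\mathcal N$. Since $\mathcal N\subset\mathcal N(a)$, the two spaces are equal.

*Step 2: choosing the score.* Let $\Sigma$ be the compact convex set of states $\sigma$ on $S^\perp$ with $\mathbb E_\sigma q_T=1$. For $\sigma\in\Sigma$, the supermartingale property gives $\operatorname{tr}P\Phi_t\sigma=0$ for $t\le T$.

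If also $\operatorname{tr}\Phi_T\sigma=1$ almost surely, the martingale $\operatorname{tr}\Phi_t\sigma$ is constant. Its integrands $\operatorname{tr}\mathcal G_k\Phi_t\sigma$ then vanish, so $\sigma\in\mathcal N(a)$. This contradicts Step 1.

The compact convex set $\{\operatorname{tr}\Phi_T\sigma:\sigma\in\Sigma\}\subset L^1(\mathbb P^0)$ therefore misses the constant $1$. Hahn–Banach and an affine rescaling give a bounded function $g$ of the record with

$$\mathbb E^0g=1,\qquad\mathbb E_\sigma g\le-2\quad(\sigma\in\Sigma).$$

If $\Sigma$ is empty, take $g=1$. By compactness, there is $c>0$ such that every state $\sigma$ on $S^\perp$ satisfies $\mathbb E_\sigma g<-1$ or $\mathbb E_\sigma q_T\le1-c$. For $f=\theta g$, it follows that

$$\mathbb E_\sigma[e^fq_T]\le\max\big\{1-\theta+O(\theta^2),\ (1-c)e^{\theta\|g\|_\infty}\big\},\qquad \mathbb E^0e^{-f}=1-\theta+O(\theta^2).$$

A small $\theta>0$ gives (4) for states on $S^\perp$. The general case follows because $\mathbb E_\rho[e^fq_T]$ is a linear function of $Q\rho Q$. ∎

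Now repeat $a$ periodically, evaluate $f$ on the increments of the record in each window, and let $s_j$ be the sum of the first $j$ scores. Iterating (4) gives

$$\mathbb E_\rho[e^{s_j}q_{jT}]\le r^jq(\rho). \tag{6}$$

**Lemma 6.** *Under this periodic control, there are numbers $\varepsilon_j\to0$ such that*

$$\mathbb E_\rho\sqrt{q_{jT}(1-q_{jT})}\le\varepsilon_j\sqrt{q(\rho)}\quad\text{for all }\rho. \tag{7}$$

*Moreover, every nonzero subspace $M$ invariant under all $L_k$ and $K(u)$ contains a nonzero vector of $S$.*

*Proof.* Jensen's inequality gives $\mathbb E^0f>0$, so the shift-invariant event $B=\{s_j\not\to+\infty\}$ is $\mathbb P^0$-null. Lemma 4, applied at time $jT$, gives $\mathbb P_\rho(B\mid\mathcal F_{jT})\le q_{jT}$. By Lévy's zero–one law, $q_{jT}\to1$ on $B$. Consequently

$$\mathbb E_\rho[1-q_{jT};\,s_j<0]\to0.$$

This expectation is a positive linear function of $\rho$, so the convergence is uniform over states. By Cauchy–Schwarz,

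$$\mathbb E_\rho\sqrt{q_{jT}(1-q_{jT})}\le\sqrt{\mathbb E_\rho[q_{jT};s_j\ge0]}+\sqrt{\mathbb E_\rho q_{jT}}\,\sqrt{\mathbb E_\rho[1-q_{jT};s_j<0]}.$$

Together with (6) and $\mathbb E_\rho q_{jT}\le q(\rho)$, this proves (7).

By (R), the subspace $M$ supports a state $\rho$ with $q(\rho)<1$. The trajectory from $\rho$ stays supported in $M$. The supermartingale $q_{jT}$ converges, and by (7) its limit is $0$ or $1$. The limit has mean less than $1$, so it is $0$ with positive probability. On that event, any limit point of $\rho_{jT}$ is supported in $M\cap S$. ∎

## 4. One pulse that works from every state

**Lemma 7 (the kick).** *For each $T_0>0$ there are a waveform $b$ of length $|b|<T_0$ and a constant $c>0$ such that, under $b$,*

$$\mathbb E_\rho\,q_{|b|}\le1-c\quad\text{for all }\rho. \tag{8}$$

*Proof.* For a waveform $b$, let $X_b$ be its propagator. Its mean $g_b=\mathbb E^0X_b$ is a product of matrices $e^{tK(u)}$. Put

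$$V(b)=\ker\mathbb E^0[X_b^*PX_b]=\{x:PX_bx=0\text{ a.s.}\}.$$

Inequality (8) holds for some $c>0$ exactly when $V(b)=0$. Among waveforms shorter than $T_0$, choose $b$ minimizing $\dim V(b)$. Suppose that $V=V(b)\ne0$. We will construct a twin.

*Step 1: $V$ is a module.* Let $b'$ be short enough that $|b'b|<T_0$. By independence,

$$V':=V(b'b)=\{x:X_{b'}x\in V\text{ a.s.}\}.$$

Taking expectations gives $g_{b'}V'\subset V$, and minimality forces $g_{b'}V'=V$.

Next take expectations against $\exp(\xi_s^k-s/2)$ for small $s$. With $K=K(b'(0))$, this gives

$$g_{b'}e^{-sK}e^{s(K+L_k)}V'\subset V.$$

Differentiating at $s=0$ yields $g_{b'}L_kg_{b'}^{-1}V\subset V$.

Let $G$ be the path-connected group generated by all $e^{tK(u)}$ with $t\in\mathbb R$ and $u\in\mathbb R^m$. For a fixed number of pieces, the last inclusion is an analytic identity in the durations and amplitudes of $b'$, and it holds on an open set. Hence $gL_kg^{-1}V\subset V$ for all $g\in G$. So $V$ is a module over the unital complex algebra $\mathcal B$ generated by the matrices $gL_kg^{-1}$.

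*Step 2: moving a simple submodule.* The group $G$ normalizes $\mathcal B$, so it permutes the submodules of $\mathbb C^d$ and preserves simplicity. Taking expectations in the definition of $V$ gives $g_bV\subset S^\perp$. Choose a simple submodule $V_0\subset g_bV$.

The algebra $\mathcal B$ has finitely many simple modules up to isomorphism, and they have distinct characters. The character of $gV_0$ is continuous in $g$, so it is constant. Thus $gV_0\cong V_0$ for all $g\in G$, and

$$M=\sum_{g\in G}gV_0$$

is a direct sum of copies of $V_0$. This subspace is invariant under all $L_k$ and $K(u)$. By Lemma 6, it contains a nonzero $\psi\in S$. Choose a module homomorphism $\pi:M\to V_0$ with $\phi:=\pi\psi\ne0$.

*Step 3: the twin.* For every holding waveform $a'$ we have $g_{a'}\psi\in S$, so $g_{a'}^{-1}L_kg_{a'}\psi=0$. Applying $\pi$ gives $L_kg_{a'}\phi=0$ for all $k$.

Under any holding waveform, $X_t\phi$ is therefore deterministic, is annihilated by every $L_k$, and evolves by Hamiltonians commuting with $P$. It starts in $S^\perp$ and so stays there. Hence the state $\phi\phi^*/\|\phi\|^2$ lies in $\mathcal N$, contradicting Step 1 of Lemma 5. ∎

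## 5. Proof of Theorem 2

### (A) One register

Take $a,f,r$ from Lemma 5 and $b,c$ from Lemma 7. Choose $z>0$ with $3e^{-z/2}\le c/2$. The controller repeats the following **attempt**.

> 1. Apply $b$, and set the register to $z$.
> 2. Apply $a$, and add the score $f$ of that window to the register.
> 3. If the register is positive, return to step 2. Otherwise start a new attempt.

First consider the holding phase, started at time $0$ from an arbitrary state $\rho$. Put $z_j=z+s_j$ and $\nu=\inf\{j:z_j\le0\}$. Under $\mathbb P^0$, the sequence $e^{-z_j}$ is a supermartingale, so $\mathbb P^0(\nu<\infty)\le e^{-z}$. Lemma 4 gives

$$\mathbb P_\rho(\nu<\infty)\le q(\rho)+3e^{-z/2}. \tag{9}$$

By (8), each attempt therefore ends with conditional probability at most $1-c/2$.

We next show that attempts rarely end late. From (6),

$$\mathbb E_\rho[q_{jT};\nu>j]\le e^zr^j. \tag{10}$$

Lemma 4 gives $\mathbb E_\rho e^{-f}\le r_1+Cq(\rho)$ for some $r_1<1$. Thus $m_j=\mathbb E_\rho[e^{-z_j};\nu>j]$ satisfies

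$$m_{j+1}\le r_1m_j+Ce^zr^j,$$

and decays exponentially. Applying (9) at time $jT$, with $z_j$ in place of $z$, gives

$$\mathbb P_\rho(j<\nu<\infty)\le e^zr^j+3\sqrt{m_j}.$$

All these bounds are uniform in $\rho$.

Let $\zeta\in(0,\infty]$ be the duration of a whole attempt. For small $\kappa>0$, the bounds above and the supermartingale property within a window give

$$\mathbb E_\rho[e^{\kappa\zeta};\zeta<\infty]\le1-c/4,\qquad\mathbb E_\rho[q_t;\zeta>t]\le Ce^{-\kappa t}.$$

Let $0=\theta_0\le\theta_1\le\cdots$ be the starting times of the attempts, infinite for attempts that never start. Then

$$\mathbb E_\rho q_t\le Ce^{-\kappa t}\sum_{l\ge0}\mathbb E_\rho[e^{\kappa\theta_l};\theta_l<\infty]\le\frac{4C}c\,e^{-\kappa t}.$$

Almost surely, one attempt lasts forever. For a holding phase continued indefinitely, (6) and the maximal inequality give

$$\mathbb P_\rho\Big(s_j>-z,\ \sup_{t\ge jT}q_t>r^{j/2}\Big)\le e^zr^{j/2}. \tag{11}$$

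By Borel–Cantelli, $q_t\to0$ exponentially during the infinite attempt. ∎

**Robustness.** The proof uses only (E), (4) and (8). The second inequality in (4) is the matrix inequality $\mathbb E^0[e^f\Phi_T^*(Q)]\le rQ$ on $S^\perp$. These inequalities persist, with slightly worse constants, under small perturbations.

In particular, $f$ can be chosen to depend on finitely many increments of $y$. With $z$ slightly enlarged, the same controller also works for every sufficiently close model in which (E) holds and $a$ remains a holding waveform.

### (B) No model

For positive integers $T$ and $M$, consider the pairs $(a,f)$ in which $a$ is a holding waveform of length $T$, $|f|\le M$, and $\mathbb E^0e^{-f}<1$. Choose a countable subset that is dense in the $L^2(dt)\times L^2(\mathbb P^0)$ metric. List the union of these subsets as $(a_i,f_i)_{i\ge1}$, using repetitions to ensure $|a_i|\le i$.

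Let $(b_l)_{l\ge1}$ list all waveforms with rational durations and amplitudes, each infinitely often. Neither list depends on the system. Attempt number $l$ is as follows.

> Apply $b_l$, and give register $i$ the initial value $l+i$. In window $j=1,2,\dots$, let $2^{i-1}$ be the largest power of $2$ dividing $j$. Apply $a_i$ and add $f_i$ to register $i$. Start attempt $l+1$ as soon as a register is nonpositive.

Only finitely many registers have been used at any finite time.

Fix a system satisfying the hypotheses. Under $\mathbb P^0$, attempt $l$ ends with probability at most $\sum_ie^{-l-i}\le e^{-l}$. By continuity, some rational waveform satisfies (8) with some $c>0$. Whenever $b_l$ is this waveform, Lemma 4 bounds the conditional probability that the attempt ends by $1-c+3e^{-l/2}$. This happens for infinitely many $l$, so almost surely some attempt lasts forever.

Again by continuity, some listed pair $(a_i,f_i)$ satisfies (4) with some $r<1$. During the other windows, $q_t$ is a supermartingale and register $i$ does not change. Hence (6) and (11) hold for this register, with $z=l+i$ and with $jT$ replaced by the end time $t_j$ of its $j$th window.

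The first $J$ windows have total length at most $2J$, and type $i$ occurs once every $2^i$ windows. So $t_j=O(j)$, and Borel–Cantelli gives exponential convergence. ∎

### (C) Smooth state feedback

Choose a smooth $\chi:[0,1]\to[0,1]$ that equals $0$ on $[0,\frac14]$ and $1$ on $[\frac12,1]$. One period consists of the feedback

$$u=u_*+\chi(q(\rho))\,(b(t)-u_*),\qquad0\le t<|b|,$$

followed by $j$ repetitions of $a$. The closed loop is well posed, as in [1, §3].

The drift of $q_t$ is at most $C_0\chi(q_t)\le\min\{C_0,4C_0q_t\}$, where $C_0>0$ depends only on $U$ and the Hamiltonians. Take $b$ from Lemma 7 with $|b|<1/(4C_0)$, and put $x=\mathbb E_\rho q_{|b|}$ for the closed loop. Gronwall's lemma gives $x\le3q(\rho)$.

Until $q_t$ first enters $[0,\frac12]$, the feedback coincides with $b$. If this entrance occurs by time $|b|$, the conditional expectation of $1-q_{|b|}$ at the entrance time is at least $\frac14$. Comparison with (8) gives $1-x\ge c/4$. Therefore

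$$x\le\beta\,q(\rho)^\alpha,\qquad\beta=(1-c/4)^{1-\alpha}3^\alpha.$$

Fix $\alpha\in(0,\frac12]$ small enough that $\beta<1$.

On $[0,1]$ we have $q^\alpha\le q+(q(1-q))^\alpha$. By (7) and Jensen's inequality,

$$\mathbb E_\rho\,q_{|b|+jT}^\alpha\le x+\varepsilon_j^{2\alpha}x^\alpha\le(\beta+3^\alpha\varepsilon_j^{2\alpha})\,q(\rho)^\alpha .$$

Choose $j$ so that the last factor $\beta'=\beta+3^\alpha\varepsilon_j^{2\alpha}$ is less than $1$.

The process $(e^{-4C_0t}q_t)^\alpha$ is a supermartingale. Thus the probability that $q_t$ reaches a level $v$ during period $l$ is at most $C(\beta')^l(q(\rho)/v)^\alpha$. Take $v=\varepsilon e^{-\kappa(l+1)(|b|+jT)}$ with $\kappa$ small, and sum over $l\ge0$. ∎

## 6. Proof of Theorem 1

Theorem 2(A) gives (b)⇒(c), and (c)⇒(a) is immediate. It remains to prove necessity.

From now on $P$ has rank one. Fix a controller and $\rho_0>0$, and write

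$$\mathbb P=\mathbb P_{\rho_0},\qquad D_t=\|\rho_t-P\|_1,\qquad A=\Big\{\int_0^\infty D_t\,dt<\infty\Big\}.$$

### Necessity of (E) and (R)

The martingale part of (1) is almost surely $o(t)$, so $t^{-1}\int_0^t\mathcal L_{u_s}\rho_s\,ds\to0$. Suppose that $t^{-1}\int_0^tD_s\,ds\to0$ with positive probability. On such a path, any limit point $u_*$ of $t^{-1}\int_0^tu_s\,ds$ satisfies $\mathcal L_{u_*}P=0$. The $QQ$ block of this identity gives $QL_kP=0$ for all $k$. The $QP$ block then gives $QK(u_*)P=0$. This is (E).

If (R) fails, take a state $\sigma$ supported in a trap. Since $\rho_0\ge\lambda_{\min}(\rho_0)\sigma$, formula (2) gives $\mathbb Eq_t\ge\lambda_{\min}(\rho_0)$ for all $t$. By bounded convergence, $t^{-1}\int_0^tD_s\,ds$ cannot tend to zero almost surely.

Thus (E) and (R) are necessary for (a), and also for almost sure convergence at any speed.

### Comparison with a holding controller

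Assume (E). Write $u_t=a_t+v_t$, where $a_t$ is the orthogonal projection of $u_t$ onto $U_*$. Let $X^a$ and $\Phi^a$ be the propagators of the holding controller $a$.

A small error $D_t$ does not force $v_t$ to be small, since $v_t$ may oscillate rapidly. The next lemma shows that the effect of $v$ is nevertheless small, uniformly in the time horizon. Define

$$\tau_{s,\varepsilon}=\inf\Big\{t\ge s:D_t+\int_s^tD_{t'}\,dt'\ge\varepsilon\Big\}.$$

**Lemma 8.** *There is a constant $C$, depending only on the system and the bound on $u$, such that for all $s\le t$ and $0<\varepsilon\le1$,*

$$\mathbb E^0\big[\|\Phi_{s,t}-\Phi^a_{s,t}\|\,;\ \tau_{s,\varepsilon}>t\ \big|\ \mathcal F_s\big]\le C\sqrt\varepsilon .$$

*Proof.* Put $H[v]=\sum_jv_jH_j$. The linear map $v\mapsto-i[H[v],P]$ is injective on the directions orthogonal to $U_*$. Let $\Lambda$ be a linear left inverse, and put $w_t=\Lambda(\rho_t-P)$.

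Below, $O(D_t)$ denotes an adapted coefficient bounded by a deterministic multiple of $D_t$. Recall that $D_t\le2$. Since $\mathcal G_kP=0$ and $\mathcal L_{u_t}P=-i[H[v_t],P]$, equation (1) gives

$$w_t=O(D_t),\qquad dw_t=v_t\,dt+O(D_t)\,dt+O(D_t)\,dy_t .$$

Define the unitary matrix $R_t=\exp(iH[w_t])=I+O(D_t)$. Because $v$ is bounded, Itô's formula gives

$$dR_t=(iH[v_t]+O(D_t))R_t\,dt+\sum_{k\le p}O(D_t)R_t\,dy_t^k .$$

Now $K(u_t)=K(a_t)-iH[v_t]$. In the equation for $Z_t=R_tX_{s,t}$, the leading terms containing $v_t$ therefore cancel:

$$dZ_t=(K(a_t)+O(D_t))Z_t\,dt+\sum_k(L_k+O(D_t))Z_t\,d\xi_t^k .$$

Use Hilbert–Schmidt norms, and put

$$\Delta_t=Z_t-X^a_{s,t},\qquad M_t=\|X_{s,t}\|^2+\|X^a_{s,t}\|^2 .$$

The process $M$ is a martingale with $M_s=2d$. Since $K(a_t)+K(a_t)^*+\sum_kL_k^*L_k=0$, the drift of $\|\Delta_t\|^2$ is at most $CD_tM_t$.

We may restrict to the event $\{D_s<\varepsilon\}$, on which $\|\Delta_s\|\le C\varepsilon$. With $\vartheta=t\wedge\tau_{s,\varepsilon}$, optional stopping gives

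$$\mathbb E^0[\|\Delta_\vartheta\|^2\mid\mathcal F_s]\le C\varepsilon^2+C\,\mathbb E^0\Big[M_\vartheta\int_s^\vartheta D_{t'}\,dt'\ \Big|\ \mathcal F_s\Big]\le C'\varepsilon .$$

Also $\|Z_\vartheta-X_{s,\vartheta}\|\le C\varepsilon\|X_{s,\vartheta}\|$. Hence

$$\mathbb E^0\big[\|X_{s,t}-X_{s,t}^a\|^2;\ \tau_{s,\varepsilon}>t\mid\mathcal F_s\big]\le C''\varepsilon.$$

The definition of $\Phi$ and Cauchy–Schwarz finish the proof. ∎

### Necessity of (D)

Suppose that $\sigma$ is a twin and $\mathbb P(A)>0$.

On $A$, the martingale part of (1) has finite total quadratic variation, so it converges. The drift is bounded. Thus $D_t$ is uniformly continuous and integrable, and tends to zero. For each $\varepsilon>0$, we conclude that on $A$, $\tau_{s,\varepsilon}=\infty$ for all large $s$.

The events $\{\tau_{s,\varepsilon}=\infty\}$ increase with $s$. By Lévy's zero–one law, there is a deterministic $s$ such that, with $\tau=\tau_{s,\varepsilon}$, the event

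$$B=\{\mathbb P(\tau=\infty\mid\mathcal F_s)\ge3/4\}$$

has positive probability. On $B$ we have $D_s<\varepsilon$. Using (2), Lemma 8 and $\Phi^a_{s,t}P=P$, we get on $B$, for every $t\ge s$,

$$\tfrac34\le\mathbb E^0[\operatorname{tr}\Phi_{s,t}\rho_s;\tau>t\mid\mathcal F_s]\le\mathbb P^0(\tau>t\mid\mathcal F_s)+C\sqrt\varepsilon .$$

By (3) and Lemma 8,

$$\mathbb E^0[\operatorname{tr}Q\Phi_{s,t}\sigma;\tau>t\mid\mathcal F_s]\ge\mathbb P^0(\tau>t\mid\mathcal F_s)-C\sqrt\varepsilon\ge\tfrac12,$$

provided $\varepsilon$ was chosen small enough. This choice is possible because $C$ does not depend on $s$ or $t$.

Since $\rho_s\ge\lambda_{\min}(\rho_s)\sigma$, formula (2) now gives

$$\mathbb E[q_t;\tau>t\mid\mathcal F_s]\ge\tfrac12\lambda_{\min}(\rho_s)>0\qquad\text{on }B,\text{ for all }t\ge s.$$

Integrate over $t\in[s,\infty)$. The right side gives infinity. The left side gives at most $\varepsilon$, by the definition of $\tau$. This contradiction shows that $\mathbb P(A)=0$, and completes the proof of Theorem 1. ∎

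## 7. Proof of Theorem 3

We use the following perturbation theorem of Ruelle [17, Theorem 4.1].

> Let $A_j$ be real square matrices with $\limsup j^{-1}\log\|A_j\|\le0$. Suppose that $\big((A_j\cdots A_1)^*(A_j\cdots A_1)\big)^{1/(2j)}$ converges to an invertible matrix. For every $\kappa>0$ there is $\delta>0$ with the following property. If $\|A_j'-A_j\|\le\delta e^{-\kappa j}$ for all $j$, then the corresponding limit for $(A_j')$ exists and has the same eigenvalues.

If the $A_j$ are invertible and merely $\|A_j'-A_j\|=O(e^{-\kappa j})$, we can decrease $\kappa$ and replace finitely many $A_j'$ by $A_j$. The products $A_j'\cdots A_{j_0}'$ then have the same top exponent as $A_j\cdots A_1$, for all large $j_0$.

**The exponent.** Put $T_j=\Phi^{u_*}_{j,j+1}$. Define $A_j(Y)=Q\,T_j(Y)\,Q$ on Hermitian matrices supported in $S^\perp$. Then

$$A_{j-1}\cdots A_0(Y)=Q\,\Phi^{u_*}_j(Y)\,Q.$$

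Under $\mathbb P^0$, the $A_j$ are independent copies of the time-one solution of a linear stochastic equation with constant coefficients. They are invertible, and $\log\|A_j^{\pm1}\|$ is integrable. Oseledets' theorem supplies Ruelle's hypotheses almost surely.

The norm of a positive map on this space is comparable to the trace of its value at $Q$. So the top exponent is $-\lambda_*$. Jensen's inequality gives $\lambda_*\ge0$.

**Change of measure.** Since $|h_t|\le CD_t$, the log-likelihood

$$\log\operatorname{tr}\Phi_t\rho_0=\int_0^th\cdot dW+\tfrac12\int_0^t|h|^2\,ds$$

has a finite limit $\mathbb P$-almost surely on $A$. By the Lebesgue decomposition theorem for density martingales, the restriction of $\mathbb P$ to $A$ is absolutely continuous with respect to $\mathbb P^0$ on $\mathcal F_\infty$. We may therefore use $\mathbb P^0$-almost sure statements on $A$.

**The lower bound.** Since $\lambda_*\ge0$, it suffices to consider paths on which $D_t=O(e^{-2\kappa t})$ for some rational $\kappa>0$. These paths lie in $A$. Write $\approx$ for equality up to an error exponentially small in $j$.

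Apply Lemma 8 with $s=j$, $t=j+1$ and $\varepsilon=e^{-\kappa j}$. On our paths, $\tau_{j,\varepsilon}=\infty$ for large $j$. Markov's inequality and Borel–Cantelli give $\Phi_{j,j+1}\approx T_j$. Moreover, $\|T_j\|=e^{o(j)}$ and $T_jP=P$. Hence

$$T_j':=\frac{\Phi_{j,j+1}}{\operatorname{tr}\Phi_{j,j+1}\rho_j}\approx T_j,\qquad\rho_{j+1}=T_j'\rho_j .$$

Introduce the Schur complement

$$\pi_j=I-\frac{\rho_jP}{1-q_j},\qquad \Gamma_j=\pi_j\rho_j\pi_j^*=\rho_j-\frac{\rho_jP\rho_j}{1-q_j}.$$

The matrix $\pi_j$ has range $S^\perp$, and $\pi_j\approx Q$. The matrix $\Gamma_j$ is supported in $S^\perp$, is positive definite there, and satisfies $\Gamma_j\le\rho_j$. Consequently

$$\Gamma_{j+1}\ge A_j'(\Gamma_j),\qquad A_j'(Y):=\pi_{j+1}T_j'(Y)\pi_{j+1}^* .$$

The maps $A_j'$ are positive, and $A_j'\approx A_j$. For a fixed large $j_0$ and a path-dependent $c>0$,

$$q_{j+1}\ge\operatorname{tr}\Gamma_{j+1}\ge c\,\|A_j'\cdots A'_{j_0}\|.$$

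By Ruelle's theorem, the right side has exponent $-\lambda_*$.

**Attainment.** For each controller in Theorem 2, the event $A$ has probability one, and $u_t=u_*$ after a finite random integer time $j_0$. In the expression

$$q_t=\frac{\operatorname{tr}Q\Phi_t\rho_0}{\operatorname{tr}\Phi_t\rho_0},$$

the denominator has a positive finite limit. The numerator is at most a random constant times $\operatorname{tr}Q\Phi^{u_*}_{j_0,t}(Q)$.

Along integer times, this last quantity has exponent $-\lambda_*$, simultaneously for all $j_0$. The upper bound extends to real times because $\sup_{j\le t\le j+1}\|\Phi^{u_*}_{j,t}\|=e^{o(j)}$. ∎

## 8. Consequences and examples

### Measured observables

**Corollary 9.** *Suppose the channels are Hermitian observables $B_1,\dots,B_p$, each monitored with positive efficiency. A pure state $\psi\psi^*$ is exponentially stabilizable if and only if:*

1. *$\psi$ is an eigenvector of every $B_k$ and of some $H(u)$;*
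2. *$\psi$ is cyclic for the unital algebra generated by $B_1,\dots,B_p,H_0,\dots,H_m$;*
3. *with $E$ the joint eigenspace of the $B_k$ containing $\psi$, no nonzero subspace of $E\cap\psi^\perp$ is invariant under all $H(a)$, $a\in U_*$.*

*If $\dim E=1$, almost sure stabilizability at any speed implies exponential stabilizability.*

*Proof.* Conditions 1 and 2 are (E) and (R), by self-adjointness. After normalization, $\mathcal O$ contains $\mathcal G_k^*(2L_k)=4L_k^2$ for $k\le p$. So every twin is supported in $E\cap\psi^\perp$.

If $\sigma$ is a twin and $a\in U_*$, then $e^{t\mathcal L_a}\sigma$ is a twin for all $t\ge0$. It therefore equals $e^{-itH(a)}\sigma e^{itH(a)}$. Hence the span of the supports of all twins is invariant under every such $H(a)$. Conversely, every state on an invariant subspace as in condition 3 is a twin.

The last assertion holds because condition 3 is then vacuous, while (E) and (R) are necessary for convergence at any speed. ∎

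### The systems of Mirrahimi and van Handel

Take $B=F_z$ with efficiency $\eta>0$, $H(u)=uF_y$, and any eigenvector of $F_z$ as the target. Corollary 9 applies, with $U_*=\{0\}$.

Under $u=0$, an unnormalized population whose eigenvalue differs from the target's by $k$ is multiplied by $\exp(2\sqrt\eta\,k\,y_t-2\eta k^2t)$. Hence

$$\lambda_*=2\eta .$$

This is the optimal almost sure decay rate of the infidelity, for every spin and every target.

The score can be given explicitly. Take $T=1$, let $Y$ be the increment of the normalized record over a window, and set

$$f=\theta\,(\mathbf 1_{\{|Y|\le1\}}-\gamma).$$

Here $\gamma$ lies strictly between the probabilities that $N(2\sqrt\eta,1)$ and $N(0,1)$ assign to $[-1,1]$. For small $\theta>0$, the expansion in Lemma 5 gives (4). This score does not depend on the dimension.

In the two-qubit system of [1], the antisymmetric target has $U_*=\{u_1=u_2\}$ and the symmetric target has $U_*=\{u_1=-u_2\}$. In each case $E\cap\psi^\perp$ is spanned by the other target, which a nonzero holding Hamiltonian moves out of $E$. Both targets are cyclic. So both can be stabilized exponentially without a filter.

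### The integrability threshold is sharp

Take an orthonormal basis $e_0,\dots,e_4$, the target $P=e_0e_0^*$, and no monitored channel. Write $\sigma_{ij}=e_ie_j^*+e_je_i^*$, and let

$$L_1=e_0e_1^*,\qquad L_2=e_0e_4^*,\qquad H(u)=u_1(\sigma_{01}+\sigma_{23})+u_2\,\sigma_{34}.$$

Then $U_*=\{u_1=0\}$, and $e_2e_2^*$ is a twin. By Theorem 1, the error from a positive definite initial state is never integrable.

On each interval $[2^j,2^{j+1})$, apply $u=(\pi2^{-j},0)$ during the first half and $u=(0,1)$ during the second half. The first half exchanges $e_2$ and $e_3$ up to phases. The second half contracts the $(e_3,e_4)$ amplitudes by a factor $O(e^{-c2^j})$.

Two consecutive intervals therefore contract the whole block on $\operatorname{span}(e_2,e_3,e_4)$ by such a factor. This block of $\rho_t$ decays exponentially, and by positivity so do its coherences with $e_0$ and $e_1$. The remaining entries satisfy

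$$\dot\rho_{11}=-\rho_{11}+O(1/t),\qquad\dot\rho_{10}=-\tfrac12\rho_{10}+O(1/t).$$

Thus $\|\rho_t-P\|_1=O(1/t)$ from every initial state. An error of order $1/t$ is therefore compatible with a twin, whereas any integrable error bound implies exponential stabilizability.

**Scope.** The necessity results concern pure targets, bounded Hamiltonian controls and diffusive measurements. I do not classify the systems that have a twin but admit slow stabilization, as in the last example. I also give no general bound, in terms of $d$, on the constants or on the complexity of the waveforms and the score.
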